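\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\s}{\mathfrak s}

\title{\bf Active Steady States for Activated Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, for every sleep rate, symmetric Activated Random Walk on $\Z$ has a space-time ergodic active steady state at every supercritical density. The same holds on $\Z^d$ at every density above one. The main step is to show that the activity of a steady state increases strictly with its density.
\end{abstract}

\section{Introduction}

Activated Random Walk (ARW) on $\Z^d$ is a conservative particle system in which particles are active or sleeping. An active particle jumps to a uniformly chosen neighbor at rate $1$. If it is alone at its site, it also falls asleep at rate $\lambda\in(0,\infty)$. A sleeping particle does not move, and wakes up when another particle joins it. A configuration is an element $\eta\in\{0,\s,1,2,\dots\}^{\Z^d}$, where $\s$ stands for one sleeping particle. We write $n_x=|\eta(x)|$ for the number of particles at $x$ and $a_x$ for the number of active ones, so that $n_x-1\le a_x\le n_x$.

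There is a critical density $\zeta_c=\zeta_c(d,\lambda)$ such that a spatially ergodic configuration of active particles fixates if its density is below $\zeta_c$, and stays active if its density is above $\zeta_c$ \cite{RS12,RSZ19}. In the second case the system is expected to settle into an active stationary state determined by its density; see \cite{DRS10,Rolla20}. This paper concerns the existence of these states.

A \textit{steady state} is a translation-invariant law $\mu$ which is preserved by the dynamics and has finite \textit{density} $\zeta(\mu)=\E_\mu n_0$. Its \textit{activity} is $\alpha(\mu)=\E_\mu a_0$, and it is \textit{active} if $\alpha(\mu)>0$. We call $\mu$ \textit{ergodic} if the stationary process is ergodic under the joint action of space and time shifts. In an ergodic steady state the empirical density equals $\zeta(\mu)$ almost surely. Without ergodicity, a prescribed mean density could be obtained by mixing states of other densities. Set
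$$\zeta_*=\begin{cases}\zeta_c,&d=1,\\ 1,&d\ge2.\end{cases}$$

\begin{theorem}\label{thm:existence}
For every $d\ge1$, $\lambda>0$ and $\zeta>\zeta_*$, there is an ergodic active steady state of density $\zeta$.
\end{theorem}

Below $\zeta_c$ the system fixates even if all particles are first woken up. So in one dimension only the critical density is left undecided.

\begin{corollary}
On $\Z$, the set of densities of ergodic active steady states is either $(\zeta_c,\infty)$ or $[\zeta_c,\infty)$.
\end{corollary}

The obstacle to Theorem \ref{thm:existence} is phase separation. The current of particles is the gradient of the activity. Two phases with equal activities and different densities could therefore coexist, and the densities between them would be missing. This does happen in other models of walkers whose speed depends on their surroundings \cite{CT15}. Our second result excludes it for ARW.

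\begin{theorem}\label{thm:strict}
Let $\mu$ and $\mu'$ be ergodic active steady states with $\zeta(\mu)>\zeta(\mu')$. If $d\ge2$, assume also that $\zeta(\mu)>1$. Then $\alpha(\mu)>\alpha(\mu')$.
\end{theorem}

These results fall short of the full conjectured picture. We do not prove uniqueness, convergence to a steady state, or ergodicity under space shifts alone. For $d\ge2$ we do not treat densities in $(\zeta_c,1]$.

Rigorous work on ARW has concentrated on the critical density. The bound $\zeta_c\le1$ is due to \cite{AG10,Shellef10}, and $\zeta_c<1$ is now known for all $d$ and $\lambda$; see \cite{AFG24} and the references there. In one dimension, Hoffman, Johnson and Junge \cite{HJJ24} identified $\zeta_c$ with the density of the driven-dissipative chain. Forien \cite{Forien25} gave another proof, and \cite{FHJMRR26,JJM26} contain further results on explosivity and on the stationary law of that chain. That law lives on sleeping configurations. To our knowledge, active steady states of the symmetric model have been described only in the exactly solvable cases $\lambda=0$ and $\lambda=\infty$ \cite{Jain05}. For $0<\lambda<\infty$ no formula is available, and the process is not attractive. Even for attractive systems, excluding missing densities is a known difficulty when the stationary laws are not explicit \cite{BGRS06}.

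We obtain the steady states from a finite system. Put $\lfloor\zeta N^d\rfloor$ particles on the torus $(\Z/N\Z)^d$, $N\ge 3$, and run ARW. Whenever all particles are asleep, wake them all up at rate $1$. We call this a \textit{restart}; it never happens when there are more particles than sites. Let $\pi_N$ be any stationary law of this chain that is invariant under translations and under $x\mapsto-x$. We extend configurations periodically to $\Z^d$.

\begin{theorem}\label{thm:torus}
Let $\zeta>\zeta_*$. The sequence $(\pi_N)$ is tight, and each of its limit points is a mixture of ergodic active steady states of density exactly $\zeta$.
\end{theorem}

Theorem \ref{thm:torus} implies Theorem \ref{thm:existence}. In Section \ref{sec:cov} we deduce it from Theorem \ref{thm:strict} and an exact covariance identity. Combining such an identity with a monotone equation of state is familiar from the hydrodynamics of gradient systems \cite{Varadhan91}. Theorem \ref{thm:strict} is proved in Sections \ref{sec:strict} and \ref{sec:compare}. There we use the embedding of Rolla, Sidoravicius and Zindy \cite{RSZ19}, and the two-sided stacks and minimal odometers of \cite{HJJ24}. Section \ref{sec:entropy} rules out dense frozen regions in one dimension. It bounds the expected number of solutions of the mass balance equations by solving them successively, as in Hu \cite{Hu22} and the earlier block arguments of \cite{BGH18,Rolla20}.

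\section{Site-wise representation}\label{sec:site}

Write $\beta=1+\lambda$ and $\Delta=P-I$, where $P$ is the simple random walk kernel. Each site carries a stack of i.i.d.\ instructions. An instruction is \textit{sleep} with probability $\lambda/\beta$, and otherwise it is a jump to a uniform neighbor. To \textit{topple} a site is to execute its next instruction. If instructions are read by a rule that does not look at unread ones, then the unread parts of the stacks are again i.i.d.\ and independent of what has been read. See \cite{Rolla20} for background.

Fix an initial configuration $\eta$ and an odometer $u\in\N^{\Z^d}$. Let $n_x(u)$ be $|\eta(x)|$, plus the number of jumps into $x$, minus the number of jumps out of $x$, among the first $u(y)$ instructions at each site $y$. Set $a_x(u)=n_x(u)_+$, with one exception: $a_x(u)=0$ if $n_x(u)=1$ and the last instruction used at $x$ is sleep. When $u(x)=0$, the last condition is read as $\eta(x)=\s$. Along the dynamics, $a_x(u)$ is the number of active particles at $x$. For all odometers $u,v$,
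\begin{gather}
u\le v\ \text{ and }\ u(x)=v(x)\quad\Longrightarrow\quad a_x(u)\le a_x(v),\label{eq:mono}\\
|a_x(u)-a_x(v)|\le2\sum_{|y-x|\le1}|u(y)-v(y)|.\label{eq:lip}
\end{gather}
Property \eqref{eq:mono} gives the \textit{least action principle}: if $a_x(v)=0$ on a finite set, then stabilizing that set uses an odometer at most $v$.

The \textit{clocks} are independent unit Poisson processes $\Pi_x$ on $(0,\infty)^2$. An odometer process \textit{runs at speed} $b_x(t)$ if $x$ topples at each point $(t,h)\in\Pi_x$ with $h\le\beta b_x(t-)$. ARW is the process $u_t$ which starts from $u_0=0$ and runs at speed $a_x(u_t)$.

By \eqref{eq:lip}, Picard iteration and Gronwall's inequality in the norm $\sum_xe^{-|x|}\E|u(x)|$ give existence and uniqueness when $\sum_xe^{-|x|}\E|\eta(x)|<\infty$. For two initial configurations run with the same stacks and clocks, they also give
\begin{equation}\label{eq:stability}
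\sum_xe^{-|x|}\E|u_t(x)-u'_t(x)|\le C_t\sum_xe^{-|x|}\,\E\Big[\big(1+\big||\eta(x)|-|\eta'(x)|\big|\big)1_{\eta(x)\ne\eta'(x)}\Big].
\end{equation}
In particular the infinite system is the limit of systems with finitely many particles. The same construction applies to the other speeds used below, which are all Lipschitz. For translation-invariant initial laws, both the mean and the empirical density are conserved.

\begin{lemma}\label{lem:order}
Let $u_t$ and $v_t$ use the same clocks, with $0=u_0\le v_0$. Suppose that $u_t$ runs at speed at most $a_x(u_t)$ and $v_t$ at speed at least $a_x(v_t)$. Then $u_t\le v_t$ for all $t$.
\end{lemma}

\begin{proof}
The quantity $(u-v)_+(x)$ can increase only when $u(x)\ge v(x)$. In that case $a_x(v)\ge a_x(u\wedge v)$ by \eqref{eq:mono}. By \eqref{eq:lip}, its rate of increase is then at most $2\beta\sum_{|y-x|\le1}(u-v)_+(y)$. Gronwall's inequality shows that it stays zero.
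\end{proof}

\begin{lemma}\label{lem:ui}
For ARW with a translation-invariant initial law of finite density $\zeta$, the family $\{u_T(0)/T:T\ge1\}$ is uniformly integrable.
\end{lemma}

\begin{proof}
Let $G=(T^{-1}-\Delta)^{-1}\delta_0$. Then $G\ge0$, $\sum_xG(x)=T$ and $G(0)\le T$. For $X_t=\sum_xG(x)n_x(t)$, Dynkin's formula and $a_x\le n_x$ give
$$X_t+\int_0^ta_0(r)\,dr\le X_0+M_t+\frac1T\int_0^tX_r\,dr,$$
where $M$ is a martingale with $\E M_T^2\le2\zeta T\langle G,-\Delta G\rangle\le2\zeta T^2$. Hence
$$\int_0^Ta_0(r)\,dr\le e\Big(X_0+\sup_{t\le T}|M_t|\Big).$$
The variables $X_0/T$ are averages of identically distributed integrable variables, so they are uniformly integrable. The variables $\sup_{t\le T}|M_t|/T$ are bounded in $L^2$. Finally, $u_T(0)-\beta\int_0^Ta_0(r)\,dr$ has second moment at most $\beta\zeta T$.
\end{proof}

Time-invariant events of a stationary Markov process are almost surely functions of its initial state. Conditioning on the space-time invariant events therefore writes any steady state as a mixture of ergodic ones.

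\begin{lemma}\label{lem:lln}
In an ergodic steady state $\mu$, almost surely $u_t(x)/t\to\beta\alpha(\mu)$ for every $x$.
\end{lemma}

\begin{proof}
By Birkhoff's theorem, $t^{-1}\int_0^ta_x(r)\,dr$ converges almost surely and in $L^1$ to some $A(x)\ge0$, and $u_t(x)/t\to\beta A(x)$. Dividing Dynkin's formula for $n_x(t)$ by $t$ gives $\Delta A=0$. Nonnegative harmonic functions on $\Z^d$ are constant. Thus $A(0)$ is invariant under space and time shifts, and it equals its mean $\alpha(\mu)$.
\end{proof}

\section{Covariance identity}\label{sec:cov}

In this section we prove Theorem \ref{thm:torus}, assuming Theorem \ref{thm:strict}.

\begin{lemma}\label{lem:cov}
Let $\alpha_N=\E_{\pi_N}a_0$. For every site $z$ of the torus,
$$\E_{\pi_N}[n_za_0]=\alpha_N\left(\frac{\lfloor\zeta N^d\rfloor-1}{N^d}+1_{z=0}\right).$$
\end{lemma}

\begin{proof}
Let $c(z)=\E_{\pi_N}[n_za_0]=c(-z)$. Only jumps change the particle counts. So the generator applied to $n_xn_y$ equals
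$$n_x\Delta a(y)+n_y\Delta a(x)+\sum_{w,w'}a_wP(w,w')\,(\delta_{w'}-\delta_w)(x)\,(\delta_{w'}-\delta_w)(y).$$
Its mean is $2\Delta(c-\alpha_N\delta_0)(x-y)$, and this vanishes by stationarity. Hence $c-\alpha_N\delta_0$ is constant. The constant is found from $\sum_zc(z)=\lfloor\zeta N^d\rfloor\alpha_N$.
\end{proof}

In one dimension we need a second estimate. Call an interval of $K$ sites \textit{$\varepsilon$-frozen} if it has no active particle and at least $(\zeta_c+\varepsilon)K$ sleeping ones.

\begin{lemma}\label{lem:entropy}
Let $d=1$ and $\zeta,\varepsilon,\theta>0$, and let $K$ be large enough. Split $\{1,\dots,mK\}$ into $m=\lfloor N/K\rfloor$ blocks of length $K$. Then
$$\lim_{N\to\infty}\pi_N(\text{at least $\theta m$ blocks are $\varepsilon$-frozen})=0.$$
\end{lemma}

We postpone its proof to Section \ref{sec:entropy}.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Since $n_0^2\le n_0a_0+1$, Lemma \ref{lem:cov} bounds $\E_{\pi_N}n_0^2$ uniformly in $N$. So $(\pi_N)$ is tight. Along a subsequence converging to $\nu$, we have $\E_\nu n_0=\zeta$ and $\alpha_N\to\E_\nu a_0$.

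We first check that $\nu$ is a steady state. The $\pi_N$-probability that all particles sleep tends to zero. This is clear for $\zeta>1$. For $d=1$, take $\varepsilon=\theta=(\zeta-\zeta_c)/3$ in Lemma \ref{lem:entropy}: when all particles sleep, a fraction at least $2\theta-o(1)$ of the blocks is $\varepsilon$-frozen. The expected number of restarts in a bounded time interval therefore tends to zero.

Now couple $\pi_N$ with $\nu$ so that the right side of \eqref{eq:stability} tends to zero, which the second moment bound allows. Give the two processes the same stacks and clocks in a fundamental domain centered at $0$. The Gronwall argument behind \eqref{eq:stability} applies inside this domain, with a boundary error that is exponentially small in $N$. Thus the laws at time $t$ converge locally, and $\nu$ is stationary.

Write $\nu=\int\mu\,Q(d\mu)$, where $Q$ is carried by ergodic steady states. We claim that
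\begin{equation}\label{eq:active}
\alpha(\mu)>0\quad\text{for $Q$-almost every $\mu$ with }\zeta(\mu)>\zeta_*.
\end{equation}
For $d\ge2$ this follows from $a_0\ge n_0-1$. If it fails for $d=1$, then for some $\varepsilon,\theta>0$ the inactive states of density above $\zeta_c+\varepsilon$ have $Q$-measure greater than $\theta$. For large $K$, the block $\{1,\dots,K\}$ is then $\varepsilon$-frozen with $\nu$-probability greater than $\theta$. This contradicts Lemma \ref{lem:entropy}.

By Lemma \ref{lem:cov} and Fatou's lemma, $\E_\nu[n_za_0]\le\zeta\,\E_\nu a_0$ for $z\ne0$. Averaging over $z$ in large boxes and using Fatou's lemma again, we get
\begin{equation}\label{eq:cov}
\int(\zeta(\mu)-\zeta)\,\alpha(\mu)\,Q(d\mu)\le0.
\end{equation}
Let $\kappa=\int(\zeta(\mu)-\zeta)_+\,dQ=\int(\zeta-\zeta(\mu))_+\,dQ$. Multiplying \eqref{eq:cov} by $\kappa$ gives
$$\iint(\zeta(\mu)-\zeta)_+\,(\zeta-\zeta(\mu'))_+\,\big(\alpha(\mu)-\alpha(\mu')\big)\,Q(d\mu)\,Q(d\mu')\le0.$$
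For almost every pair with $\zeta(\mu)>\zeta>\zeta(\mu')$ we have $\alpha(\mu)>\alpha(\mu')$. This follows from \eqref{eq:active} if $\mu'$ is inactive, and from \eqref{eq:active} and Theorem \ref{thm:strict} if it is active. Hence $\kappa=0$. Almost every component has density $\zeta$, and is active by \eqref{eq:active}.
\end{proof}

\section{Strict monotonicity}\label{sec:strict}

Theorem \ref{thm:strict} follows from two lemmas. The first says that adding particles to an active steady state speeds it up.

\begin{lemma}\label{lem:speedup}
Let $\mu'$ be an ergodic active steady state and let $q\in(0,1)$. Add an active particle to each site of a sample of $\mu'$, independently with probability $q$. The odometer $u'_t$ of the resulting ARW satisfies
$$\liminf_{t\to\infty}\E u'_t(0)/t>\beta\alpha(\mu').$$
\end{lemma}

The second says that a system of lower density cannot outrun an active steady state.

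\begin{lemma}\label{lem:compare}
Let $\mu$ be an ergodic active steady state, and assume that $d=1$ or $\zeta(\mu)>1$. Let $\eta'$ have a translation-invariant law whose empirical density is almost surely a constant $\zeta'<\zeta(\mu)$. The odometer $u'_t$ of ARW started from $\eta'$ satisfies
$$\liminf_{t\to\infty}\E u'_t(0)/t\le\beta\alpha(\mu).$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Take $q\in(0,1)$ with $q<\zeta(\mu)-\zeta(\mu')$, and apply Lemma \ref{lem:compare} to the initial configuration of Lemma \ref{lem:speedup}.
\end{proof}

Lemma \ref{lem:compare} is proved in the next section.

\begin{proof}[Proof of Lemma \ref{lem:speedup}]
We define a slower process with two types of particles. The particles of $\mu'$ are \textit{hosts}, and the added particles are \textit{guests}. The hosts perform ARW among themselves and ignore the guests, so they are stationary. Let $n^h_x$ and $a^h_x$ be the numbers of hosts and of active hosts at $x$, and let $g_x$ be the number of guests. A guest stays put when it is the only particle at its site. Otherwise it jumps at rate $1$, and at rate $\lambda$ it executes a sleep instruction with no effect. The number of mobile guests at $x$ is
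$$b_x=g_x1\{g_x+n^h_x\ge2\}.$$
We claim that
\begin{equation}\label{eq:sub}
\E u'_t(0)\ge\beta\,\E\int_0^t\big(a_0^h(r)+b_0(r)\big)\,dr.
\end{equation}

Suppose first that there are finitely many particles. Let both types read from the stacks used by $u'$, and let $w_t$ be their joint odometer. It runs at speed $a^h_x+b_x$. We check that this is at most $a_x(w_t)$, computed from the initial configuration with both types.

If $x$ holds at least two particles, then $a_x(w_t)=n^h_x+g_x$ and the bound is clear. The only other case with positive speed is a single host which is active in the host system. Suppose that $a_x(w_t)=0$ in this case. If the last instruction at $x$ was sleep, no particle has left $x$ since. The host was then alone when it executed that instruction, and nothing has arrived since, so it is asleep in the host system too. The same holds if $w_t(x)=0$ and the site was initially asleep. This is a contradiction.

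Lemma \ref{lem:order} now gives $w_t\le u'_t$, and hence \eqref{eq:sub}. For infinitely many particles, truncate the initial configuration and pass to the limit. Both sides converge, since the two-type process has Lipschitz speeds when each type is given its own stacks and clocks.

The hosts contribute $\beta\alpha(\mu')t$ to \eqref{eq:sub}. It remains to show that the guests contribute a positive multiple of $t$. By Lemma \ref{lem:lln}, there is $s$ such that the origin holds no host throughout $[t,t+s]$ with probability at most $q/4$. By stationarity this $s$ works for every $t$. Let $F_t$ be the event that the origin holds one guest and no other particle at time $t$. Conservation of guests gives
$$q=\E b_0(t)+\Pp(F_t).$$

Suppose that $\Pp(F_t)\ge q/2$. With probability at least $q/4$, the event $F_t$ occurs and another particle arrives at the origin by time $t+s$. The guest is still there at the first such arrival. Each of the two particles then leaves at rate at most $1$. With conditional probability at least $e^{-2}$ both stay for one unit of time, during which $b_0\ge1$. Therefore
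$$\E\int_t^{t+s+1}b_0(r)\,dr\ge e^{-2}q/4.$$
If instead $\Pp(F_t)<q/2$ throughout a unit time interval, then $\E b_0\ge q/2$ on that interval. In either case, every time interval of length $s+2$ contributes at least $e^{-2}q/4$ to $\E\int b_0(r)\,dr$.
\end{proof}

\section{Comparison of densities}\label{sec:compare}

To prove Lemma \ref{lem:compare}, we place the two systems in common stacks, with the sparser one behind. The difficulty is that the denser system starts with sleeping particles. Throughout this section $\zeta=\zeta(\mu)$ and $\alpha=\alpha(\mu)$.

\subsection{Density above one}

Given \textit{capacities} $c_x\in\N$, the \textit{parking process} is the odometer process that runs at speed $(n_x(u)-c_x)_+$. The next lemma is a version of the embedding step in \cite{RSZ19}.

\begin{lemma}\label{lem:parking}
Let $(|\eta(x)|,c_x)_{x\in\Z^d}$ be translation-invariant and spatially ergodic, with finite means. If $\E|\eta(0)|>\E c_0$, then almost surely every site topples infinitely often. If $\E|\eta(0)|<\E c_0$, then almost surely the total odometer $H$ is finite and $n_x(H)\le c_x$ for all $x$.
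\end{lemma}

\begin{proof}
If one site topples infinitely often, so do its neighbors. By ergodicity, either almost surely all sites do, or almost surely none does.

In the first case $n_0(t)\ge c_0$ from the first toppling at $0$ onwards. Fatou's lemma gives $\E c_0\le\E|\eta(0)|$.

In the second case $(n_0(t)-c_0)_+$ is eventually zero. Excess particles move as independent random walks until they find a free place. So $(n_0(t)-c_0)_+$ is dominated by the number of particles at $0$ in a system of free walks started from $\eta$. Given $\eta$, that number is a sum of independent Bernoulli variables, and its mean is an average of the $|\eta(x)|$. It is therefore uniformly integrable in $t$. It follows that $\E|\eta(0)|\le\E c_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare} when $\zeta>1$]
By Lemma \ref{lem:lln}, we can choose a spatially ergodic component of $\mu$ which has density $\zeta$ and whose ARW odometer satisfies $u_t(0)/t\to\beta\alpha$ almost surely. Starting from this component, run the parking process with $c\equiv1$ for a time $s$, and call the resulting configuration $\xi$. No particle falls asleep in this process, and by Lemma \ref{lem:parking} every initial sleeper is eventually woken. So we can fix $s$ such that the density of active particles in $\xi$ exceeds $\zeta'$.

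Let $w_t$ be the odometer of ARW started from $\xi$. Since $(n_x-1)_+\le a_x$, Lemma \ref{lem:order} applies to parking followed by ARW. It shows that $w_t(0)$ is stochastically dominated by $u_{s+t}(0)$.

Next take $\eta'$, with its own stacks, independent of $\xi$. Let $c_x$ be the number of active particles of $\xi$ at $x$. Run the parking process from $\eta'$ with these capacities and with auxiliary clocks. Lemma \ref{lem:parking}, applied to each spatially ergodic component of the pair, gives a finite odometer $H$ with $n'_x(H)\le c_x$. Here primes refer to the initial configuration $\eta'$.

The instructions beyond $H$ are i.i.d.\ and independent of $\xi$. Use them to run $w_t$, with the same clocks as $u'_t$. We claim that
$$a'_x(H+w_t)\le a^\xi_x(w_t).$$
Indeed, $n'_x(H+w_t)\le n^\xi_x(w_t)-1_{\xi(x)=\s}$. If $w_t(x)\ge1$, the two systems have the same last instruction at $x$, and the claim follows. If $w_t(x)=0$, it follows from $a^\xi_x(w_t)\ge n^\xi_x(w_t)-1_{\xi(x)=\s}$.

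By Lemma \ref{lem:order}, $u'_t\le H+w_t$. Hence $\Pp(u'_t(0)>(\beta\alpha+\varepsilon)t)\to0$ for every $\varepsilon>0$, and Lemma \ref{lem:ui} completes the proof.
\end{proof}

\subsection{One dimension}\label{sec:oned}

Cut each stack after every left jump. This splits it into i.i.d.\ \textit{segments}, numbered $1,2,\dots$, of mean length $2\beta$. Extend the stack to nonpositive positions by independent segments numbered $0,-1,\dots$, and let $e_x(j)$ be the position at which segment $j$ ends. Thus $e_x(0)=0$.

Let $L_x(k)$ and $R_x(k)$ count the left and right jumps in positions $1,\dots,k$. For $k<0$ they are minus the counts in positions $k+1,\dots,0$. Then $L_x(e_x(j))=j$, and $\Gamma_x(j):=R_x(e_x(j))$ has i.i.d.\ geometric increments with mean $1$ and variance $2$.

For an odometer $u$, put $\ell_x=L_x(u(x))$, and let $f_x=R_x(u(x))-\ell_{x+1}$ be the net flow from $x$ to $x+1$. Mass balance reads
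\begin{equation}\label{eq:balance}
n_x(u)=|\eta(x)|+f_{x-1}-f_x.
\end{equation}
We use \eqref{eq:balance} to define $n_x(u)$ when $u$ takes negative values. We also have
\begin{equation}\label{eq:recursion}
\Gamma_x(\ell_x)-f_x\le\ell_{x+1}\le\Gamma_x(\ell_x+1)-f_x.
\end{equation}

Two facts will be used repeatedly. First, suppose that integers $j_x$ are chosen from left to right along a finite interval, each depending only on the earlier stacks and on independent data. Then the \textit{shifted stacks}, made of the instructions after position $e_x(j_x)$, are i.i.d.\ and independent of that data.

Second, start from $z=0$ and apply the maps $z\mapsto\Gamma_x(z+1)+M$ at $K$ consecutive sites, where $M\in\N$. This is a critical branching process with immigration. Its final value $Z_{K,M}$ satisfies
\begin{equation}\label{eq:GW}
\E Z_{K,M}=K(M+1),\qquad\E(Z_{K,M}+1)^2\le CK^2(M+1)^2.
\end{equation}

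\begin{lemma}\label{lem:visited}
Let $d=1$ and start from $\mu$. For every $\delta>0$, the probability that all sites of $[-N,N]$ topple by time $s=\delta N^2$ tends to one as $N\to\infty$.
\end{lemma}

\begin{proof}
Fix $\gamma\in(0,1)$, and let $K=\lceil\gamma N\rceil$ and $M=\lceil2\zeta K\rceil$. Cover $[-N,N]$ by $O(1/\gamma)$ intervals $[y-K,y)$. With probability tending to one, each of them holds at most $M$ particles at time $s$, and has $L_y(u_s(y))\ge\alpha s/4$. This follows from stationarity and Lemma \ref{lem:lln}.

On this event, suppose that $u_s(x)=0$ for some $x\in[y-K,y)$. For the odometer $u_s$ we then have $\ell_x=0$ and $f_{x-1}\ge0$. By \eqref{eq:balance}, $-f_z\le M$ for $x\le z<y$. By \eqref{eq:recursion}, $\ell_y$ is at most the variable $Z_{K,M}$ of this interval. But $\Pp(Z_{K,M}\ge\alpha s/4)\le C\gamma^2/\delta$ for large $N$, by \eqref{eq:GW}. The probability of an untoppled site is thus at most $C\gamma/\delta+o(1)$, and $\gamma$ is arbitrary.
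\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare} when $d=1$]
Let $\eta$ have law $\mu$ and be independent of $\eta'$. Put $q=\zeta-\zeta'$, fix a small $\kappa>0$, and let $T=\kappa N^2$ and $s=\kappa^2N^2$. Define $(f_x)_{x\in\Z}$ by
$$f_0=0,\qquad f_x-f_{x-1}=|\eta(x)|-|\eta'(x)|.$$
Almost surely $f_x=qx+o(N)$, uniformly in $|x|\le N$. Next define
$$j_{-N}=-\lfloor(q/2+\kappa^2)N^2\rfloor,\qquad j_{x+1}=\Gamma_x(j_x)-f_x,\qquad h(x)=e_x(j_x).$$
By \eqref{eq:balance}, the odometer $h$ applied to $\eta$ gives
\begin{equation}\label{eq:link}
n_x(h)=|\eta'(x)|\qquad\text{for }|x|<N.
\end{equation}

Given $\eta$ and $\eta'$, the terms $\Gamma_x(j_x)-j_x$ are martingale increments with conditional variance $2|j_x|$. Stop when $|j_x|$ exceeds $(q+1)N^2$. By Doob's inequality the stopped martingale is $O(N^{3/2})$ in probability. Hence, uniformly in $|x|\le N$ and in probability,
$$j_x=-\kappa^2N^2-qx^2/2+o(N^2).$$
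So with probability tending to one,
\begin{equation}\label{eq:h}
h<0\ \text{ on }[-N,N],\qquad|h(\pm N)|\ge qN^2/2,\qquad|h(0)|\le3\beta\kappa^2N^2.
\end{equation}

Run $u_t$ from $\eta$ with the original stacks. Run $u'_t$ from $\eta'$ with the shifted stacks on $[-N,N]$ and independent stacks elsewhere. Let $u'$ use the clocks of $u$ from time $s$ onwards. Both processes are ARW. Consider the event that \eqref{eq:h} holds, that $u_s\ge1$ on $[-N,N]$, and that $u'_T(\pm N)\le qN^2/2$. Since $\E u'_T(x)\le\beta\zeta T$, Lemma \ref{lem:visited} and Markov's inequality show that it has probability at least $1-4\beta\zeta\kappa/q-o(1)$.

On this event,
$$h+u'_t\le u_{s+t}\quad\text{on }[-N,N],\qquad0\le t\le T.$$
This is clear at $t=0$ and at $x=\pm N$. Suppose that it holds up to some time, with equality at an interior site $x$. The common position is at least $1$, so the two systems have the same last instruction at $x$. By \eqref{eq:link}, the primed system has $n_x(h+u'_t)\le n_x(u_{s+t})$ particles there. Thus it cannot topple $x$ unless the other system does too. Induction over the finitely many topplings proves the inequality.

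At the origin we obtain $u'_T(0)/T\le3\beta\kappa+u_{(1+\kappa)T}(0)/T$. By Lemma \ref{lem:lln}, the right side tends to $3\beta\kappa+(1+\kappa)\beta\alpha$. Let $N\to\infty$ and then $\kappa\to0$. The exceptional event contributes a vanishing amount to $\E u'_T(0)/T$ by Lemma \ref{lem:ui}.
\end{proof}

\section{Entropy bound}\label{sec:entropy}

It remains to prove Lemma \ref{lem:entropy}. We use the following result of Hoffman, Johnson and Junge. It is Theorem 8.4 of \cite{HJJ24}, together with their identification of the critical density.

\begin{theorem}[\cite{HJJ24}]\label{thm:HJJ}
Let $d=1$ and $\varepsilon>0$. There are $C,c>0$, depending only on $\lambda$ and $\varepsilon$, with the following property. Stabilize any configuration of active particles on an interval of $K$ sites, removing the particles that leave it. The probability that at least $(\zeta_c+\varepsilon)K$ particles remain is at most $Ce^{-cK}$.
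\end{theorem}

A union bound over the numbers of particles entering a block, as in \cite{JJM26}, handles blocks of length at least a multiple of $\log N$. We need a fixed length. We will show that, given the previous block, the expected number of possibilities is only polynomial in $K$.

\begin{proof}[Proof of Lemma \ref{lem:entropy}]
Run the stationary chain on the cycle for time $N^5$. Let $\eta$ be its initial configuration, $u$ its odometer, and $n_x$ its final particle counts. Restarts use no instructions, so \eqref{eq:balance} and \eqref{eq:recursion} hold. With probability tending to one,
\begin{equation}\label{eq:good}
\sum_xu(x)\le N^7,\quad\text{and the last instruction at each finally sleeping site is sleep.}
\end{equation}
The first assertion is Markov's inequality. The second can fail only if some site $x$ sleeps throughout the run, with no restart and no arrival at $x$. Let $\psi(y)\le N^2$ be the mean time for a walk from $y$ to hit $x$. Until a particle arrives at $x$, the sum of $\psi$ over all particles has drift $-\sum_ya_y$. The mean time until a restart or an arrival is therefore at most $\zeta N^3+1$. Markov's inequality and a union bound over $x$ give \eqref{eq:good}.

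From now on condition on $\eta$. Fix the values of $\ell_1$ and $f_0$, the final masses $M_1,\dots,M_m$ of the blocks, and a set $J$ of at least $\theta m$ blocks which are to be $\varepsilon$-frozen. By \eqref{eq:balance}, these choices determine the flow at the left end of every block.

\medskip\noindent\textit{One block.} Consider the block $\{b+1,\dots,b+K\}$, with final mass $M$, and fix a value of $\ell_{b+1}$. Define
$$j_{b+1}=\ell_{b+1},\qquad j_{x+1}=\Gamma_x(j_x)-f_b-\sum_{y=b+1}^x|\eta(y)|.$$
This is the least solution of \eqref{eq:balance} and \eqref{eq:recursion} that leaves the block empty. Shift the stack at $x$ by $e_x(j_x)$, and mark quantities in the shifted stacks with a tilde. As noted in Section \ref{sec:oned}, these stacks are i.i.d.

Suppose that $u$ agrees with all the fixed values. Put
$$\tilde u(x)=u(x)-e_x(j_x),\qquad D_x=\ell_x-j_x,\qquad S_x=\sum_{y=b+1}^xn_y\in[0,M].$$
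Then $D_{b+1}=0$, and subtracting the two recursions gives
\begin{equation}\label{eq:D}
D_x=\tilde L_x(\tilde u(x)),\qquad D_{x+1}=\tilde R_x(\tilde u(x))+S_x.
\end{equation}
By induction $D_x\ge0$, $\tilde u(x)\ge0$ and $D_{x+1}\le\tilde\Gamma_x(D_x+1)+M$. So the number $r=D_{b+K+1}$ satisfies
$$0\le r\le\tilde Z_{K,M}.$$

Equations \eqref{eq:D} also show that $\tilde u$, applied in the shifted stacks to $r$ particles placed at $b+K$, leaves exactly $n_x$ particles at each site $x$ of the block. If the block is $\varepsilon$-frozen and \eqref{eq:good} holds, then $\tilde u$ leaves no active particle there. By the least action principle, stabilizing these $r$ particles removes no more particles than $\tilde u$ does. Thus at least $(\zeta_c+\varepsilon)K$ of them remain. Call this event $E_r$. It depends only on the shifted stacks, and $\Pp(E_r)\le Ce^{-cK}$ for each fixed $r$ by Theorem \ref{thm:HJJ}.

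Call $j_{b+K+1}+r$ an \textit{admissible} value of $\ell_{b+K+1}$ if $0\le r\le\tilde Z_{K,M}$ and, for a block in $J$, the event $E_r$ occurs. By \eqref{eq:GW}, the expected number of admissible values is at most $CK^2(M+1)^2$. For a block in $J$ it is at most
$$\sum_{r\ge0}\Pp(E_r)^{1/4}\,\Pp(\tilde Z_{K,M}\ge r)^{3/4}\le CK^2(M+1)^2e^{-cK/4},$$
since $\sum_r(r+1)^{-3/2}<\infty$. Neither bound depends on $\ell_{b+1}$.

\medskip\noindent\textit{All blocks.} Different blocks have independent stacks. Hence the expected number of sequences $(\ell_{K+1},\ell_{2K+1},\dots,\ell_{mK+1})$ in which each term is admissible given the previous one is at most
$$e^{-cK\theta m/4}\prod_{i=1}^mCK^2(M_i+1)^2\le(CK)^{4m}e^{-cK\theta m/4}.$$
Here we used $\sum_iM_i\le\zeta N$ and the inequality of arithmetic and geometric means.

On the event \eqref{eq:good} there are at most $CN^{14}$ choices of $(\ell_1,f_0)$. There are at most $\binom{\lfloor\zeta N\rfloor+m}{m}\le(CK)^m$ choices of the masses, and at most $2^m$ choices of $J$. So the probability that \eqref{eq:good} holds and at least $\theta m$ blocks are $\varepsilon$-frozen is at most
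$$CN^{14}\left((CK)^5e^{-c\theta K/4}\right)^m,$$
where $C$ and $c$ do not depend on $K$ or $N$. For $K$ large enough, this tends to zero as $N\to\infty$.
\end{proof}

\end{document}
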